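\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
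\newcommand{\calY}{\mathcal{Y}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}
\title{Deformations of polygonal singularities and automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B07, 14J28; Secondary 14L24, 11F55}

\begin{abstract}
A polygonal singularity is the spectrum of the canonical ring of a hyperbolic orbifold of genus zero. For any number and any orders of the orbifold points, we show that the normalized smoothing components of non-positive weight are determined by cross-ratios, holomorphic automorphic forms, and one sequence of Poincar\'e series on a type IV domain. We then connect each component to a Baily--Borel compactification by finitely many wall crossings, which are defined in terms of an arrangement of hyperplanes. For the singularity $N_{16}$ these turn out to be the flips of Laza's variation of GIT quotients for a plane quintic and a line. This confirms his conjecture that those flips come from a modification of Looijenga's construction.
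\end{abstract}

\maketitle

\section{Introduction}

The deformation space of a simple singularity is described by the invariants of a Weyl group. For the triangle singularities, Pinkham \cite{Pi77} and Looijenga \cite{Lo84,Lo03} found a similar description, in which the invariants are automorphic forms on a period domain of $K3$ surfaces, with poles along an arrangement $\calH$ of hyperplanes. The triangle singularities are the case $n=3$ of the \emph{polygonal singularities}, which are defined by the canonical ring of $\bP^1$ with $n$ orbifold points of orders $p_1,\dots,p_n$. For $n\ge4$ the cross-ratios of these points give deformations of weight zero, and the picture has to be made relative over $\calM_{0,n}$. In this paper we do this for all $(p_1,\dots,p_n)$.

\smallskip

The case $(2,2,2,2,2)$ is the singularity $N_{16}$, which was treated by Laza \cite{La}. He considers the GIT quotients $\calM(t)$, $0\le t\le\frac52$, of the space of pairs formed by a plane quintic and a line. His main theorem identifies $\calM(1)$ with a Baily--Borel compactification, and a series of flips leads from $\calM(1)$ to the deformation space. The flips are obtained from the invariant theory of plane curves. He conjectures that a modification of Looijenga's construction produces them from the arrangement (\cite[\S1, \S5.3, Rem.~5.11]{La}).

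The comparison at $t=1$ has since been extended to other families of singular sextics \cite{GMZ,YZ}, and finally to all equisingular families with simple singularities \cite{YZZ}. Pan \cite{Pa} realized the spaces $\calM(t)$ as K-moduli spaces. Laza and O'Grady \cite{LO19} proposed to interpolate between the compactifications of Baily--Borel and of Looijenga by the models of $\lambda+\beta\calH$, where $\lambda$ is the Hodge class. This was carried out for hyperelliptic and for general quartic $K3$ surfaces in \cite{LO21,ADL}. All of these works rely on a second construction of the moduli space, by GIT or by K-stability. We do not have such a construction for a general polygonal singularity, which need not be a complete intersection, and we work on the arithmetic side instead.

\smallskip

In section \ref{sectk3} we identify the deformations having only rational double points with the complements of arithmetic arrangements. This is a direct extension of the method of \cite{Pi77,Lo84}.

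The first main result, theorem \ref{thmmain} in section \ref{sectforms}, describes the whole deformation space, including the fibers that are not log canonical. It says that the coordinate ring of a normalized smoothing component is the integral closure of the algebra generated by the cross-ratios, the holomorphic automorphic forms, and the series
$$P_k(\omega)=\sum_{v}(v.\omega)^{-k},$$
where $v$ runs over the primitive normal vectors of $\calH$. There is no restriction on the $p_i$ and no assumption on the codimension of the boundary. For $n=3$ this is a form of Looijenga's description \cite[\S10]{Lo03}, and the use of such series is also due to him. The proof rests on two geometric facts. A period $v.\omega$ never tends to zero in a family of deformations. On the other hand, near a fiber that is not log canonical some period $v.\omega$ stays finite, unless that fiber is the original singularity.

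\smallskip

In section \ref{sectwalls} we construct projective models $\calF(\beta)$, $\beta\ge0$, by weighting Looijenga's construction and allowing the weights to be shifted by divisors of cross-ratios. The second main result, theorem \ref{thmwalls}, says that finitely many wall crossings lead from the Baily--Borel compactification $\calF(0)$ to the deformation space, and it locates the points of the period domain that they affect. In section \ref{sectn16} we return to $N_{16}$. We prove that $\calF(\beta)$, modulo the ordering of the five points, is $\calM\bigl(\frac{1+20\beta}{1+8\beta}\bigr)$. This is the conjectured coincidence, and it gives a closed formula for the walls.

\smallskip

As in \cite{La}, we leave aside the deformations of positive weight. For general $(p_1,\dots,p_n)$ we do not claim that the wall crossings are small, nor that $\calF(\beta)$ is defined by all the sections of $\lambda+\beta\calH$. For $N_{16}$ the latter is part of theorem \ref{thmn16}.

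\subsection*{Notations and Conventions}
We work over $\bC$. We fix $n\ge3$ and integers $p_i\ge2$ with $\sum(1-1/p_i)>2$, and we write $B=\calM_{0,n}$. The $K3$ lattice is $\Lambda$, and a \emph{root} is a vector of square $-2$. An automorphic form of weight $k$ is an invariant function on the affine cone over the period domain which is homogeneous of degree $-k$. It is \emph{holomorphic} if it is a regular section of $k\lambda$ on the Baily--Borel compactification, and \emph{meromorphic} if it is a rational section.

\section{Polygonal singularities and $K3$ surfaces}\label{sectk3}

In this section we construct the space $S$ of deformations of non-positive weight. We describe its open subset $S_f$, where the fibers have at worst rational double points, in terms of a lattice $M$. The terms used in the next statement are defined in \S\ref{sectcritical}.

\begin{theorem}\label{thmperiod}
The period map identifies the normalization of $S_f$ with the disjoint union of the spaces $(\calD^\bullet\setminus\calH)/\Gamma$. The union is taken over the $O(\Lambda)$-classes of good embeddings $M\hookrightarrow\Lambda$ together with a component $\calD^\bullet$ of the period cone. In particular, these classes correspond to the smoothing components of $S$.
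\end{theorem}

\subsection{The deformations of non-positive weight}\label{sectdef}
For $b\in B$, let $\calC_b$ be the line with orbifold points of order $p_i$ at the marked points, and let $A_b=\bigoplus_k H^0(\calC_b,K_{\calC_b}^k)$. This ring is normal and Gorenstein, with canonical module $A_b(1)$. Its spectrum is the polygonal singularity (see \cite{Do}). The $A_b$ are the fibers of a flat graded $\calO(B)$-algebra $A$.

A \emph{deformation of non-positive weight} over an $\calO(B)$-algebra $O$ is a flat graded $O[w]$-algebra $R$, with $\deg w=1$, together with an isomorphism $R/wR\cong A\otimes O$. The following lemma is the relative version of Pinkham's construction (\cite{Pi78}, \cite[Appendix]{Lo84}).

\begin{lemma}\label{lemmarep}
These deformations have no nontrivial automorphisms, and they are represented by an affine $B$-scheme $S$ of finite type. Rescaling $w$ makes $\calO(S)$ a non-negatively graded ring with $\calO(S)_0=\calO(B)$.
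\end{lemma}
\begin{proof}
Write $A=\calO(B)[x_i]/(f_j)$ with homogeneous $x_i$ and $f_j$, and choose a graded linear section of the quotient map. Lifts $\tilde x_i\in R$ give a decomposition $R=\bigoplus_{\nu\ge0} w^\nu(A\otimes O)$. Hence they give unique relations $f_j(\tilde x)=\sum_{\nu>0}w^\nu g_{j\nu}(\tilde x)$, and these define $R$. Replacing $\tilde x_i$ by $\tilde x_i+w^\nu u_i$ leaves the lower terms unchanged and adds to $g_\nu=(g_{j\nu})_j$ the image of $u$ under the Jacobian map
$$\bigoplus_i A_{\deg x_i-\nu}\to\bigoplus_j A_{\deg f_j-\nu}.$$
The kernel of this map at $b$ consists of the derivations of $A_b$ of degree $-\nu$. It is zero, because $K_{\calC_b}^{-\nu}$ and $K_{\calC_b}^{-\nu-1}$ have no sections. So the image has a projective complement $V_\nu$, and there is exactly one choice of lifts with $g_\nu\in V_\nu\otimes O$ for all $\nu$.

Conversely, any such $g$ defines an algebra which is a quotient of $\bigoplus w^\nu(A\otimes O)$. The vanishing of the kernel is a closed condition. Thus $S$ is a closed subscheme of the vector bundle $\bigoplus V_\nu$, and the coordinates on $V_\nu$ have degree $\nu$.
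\end{proof}

The fixed points of $\bC^*$ on $S$ form the zero section, where $R=A_b[w]$. For $s\in S$ put $X=\Proj R$ and $D=(w=0)$. The ring $R$ is Gorenstein with canonical module $R$, and $\Spec R$ is smooth along $\Spec A_b\setminus\{0\}$. It follows that $X$ is a normal Gorenstein surface with $K_X\sim0$ and $H^1(\calO_X)=0$, that $D$ is ample, and that $R=\bigoplus H^0(X,kD)$. Along $D\cong\bP^1$ the surface has singularities of type $A_{p_i-1}$ at the marked points and no others. Resolving these we obtain a surface $X'$ with a star-shaped configuration $\Sigma$ of $(-2)$-curves. It consists of the strict transform of $D$ and of $n$ chains of lengths $p_i-1$.

The isomorphism $R/wR\cong A_b$ identifies the orbifold normal bundle of $D$ with $K_{\calC_b}$. By adjunction this amounts to the choice of a nonzero $2$-form $\omega$ on $X$. Thus $s$ is determined by $(X,D,\omega)$ and the ordering of the marked points, and $c\in\bC^*$ acts by $\omega\mapsto c^{-1}\omega$. Conversely, every such triple with $X$ a $K3$ surface with rational double points defines a point of $S$, since then $H^1(X,kD)=0$ for all $k$. These points form $S_f$. A \emph{smoothing component} is a component of $S$ at whose general point $X\setminus D$ is smooth.

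\subsection{Critical roots}\label{sectcritical}
Let $M$ be the lattice with basis the components of $\Sigma$. We denote these by $\alpha$, or more precisely by $\alpha_0$ and $\alpha_{ij}$, $1\le j<p_i$, numbered from the center. The pullback of $D$ is $h=\alpha_0+\sum(1-j/p_i)\alpha_{ij}$. It satisfies $h.\alpha_{ij}=0$ and $h.\alpha_0=h^2>0$, so $M$ is hyperbolic. Put
$$\calK=\Bigl\{x=\sum x_\alpha\alpha\in M_\bR \Bigm| x_\alpha\ge0\text{ and }x.\alpha\ge0\text{ for all }\alpha\Bigr\}.$$
On a surface containing $\Sigma$, the classes in $\calK$ are nef. A root in a lattice containing $M$ is called \emph{critical} if it takes both signs on $\calK$. This is our version of Looijenga's critical embeddings \cite{Lo84}.

\begin{lemma}\label{lemmacone}
The cone $\calK$ has nonempty interior, on which $x^2>0$. Suppose that $M$ lies in a hyperbolic lattice in which $\alpha=\sum\xi_j$, where each $\xi_j$ is non-negative on $\calK$ and $\xi_j^2\ge-2$. Then some $\xi_j$ equals $\alpha$.
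\end{lemma}
\begin{proof}
A small perturbation of $h$ gives an $x$ for which all the inequalities are strict, and $x^2=\sum x_\alpha(x.\alpha)$. For $x+\frac12(x.\alpha)\alpha$ only the inequality $x.\alpha\ge0$ becomes an equality. Hence $\alpha^\perp$ contains a facet of $\calK$. Each $\xi_j$ vanishes on that facet, so its projection to $M_\bQ$ is $c_j\alpha$ with $c_j\ge0$. Pairing with a neighbor of $\alpha$ shows that $c_j\in\bZ$. So some $c_j$ equals $1$. Since $M^\perp$ is negative definite and $\xi_j^2\ge-2$, we get $\xi_j=\alpha$.
\end{proof}

An embedding $M\hookrightarrow\Lambda$, not necessarily primitive, is \emph{good} if $M_\bQ$ contains no critical root of $\Lambda$. The lattice $T=M^\perp$ has signature $(2,d)$, where $d=19-\sum(p_i-1)$. Let $\calD^\bullet$ be a component of $\{\omega\in T_\bC\mid\omega^2=0,\ \omega.\bar\omega>0\}$, and let $\calD=\calD^\bullet/\bC^*$. Let $\Gamma\subset O(\Lambda)$ be the group that fixes $M$ pointwise and preserves $\calD^\bullet$.

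Write $\delta=\delta_M+\delta_T$ for a critical root. Then $\delta_M\ne0$ is orthogonal to an interior point of $\calK$. So $\delta_M^2<0$ and $\delta_T^2>-2$. Let $\calV$ be the set of primitive vectors of $T$ that are proportional to some $\delta_T$ with $\delta_T^2<0$. Since $\delta_T\in T^*$, the norms of these vectors are bounded, and $\calV$ is a finite union of $\Gamma$-orbits. The arrangement $\calH$ is the union of the hyperplanes $v^\perp$ for $v\in\calV$. We regard it as a reduced divisor on $\calD$ or on $\calD^\bullet$.

\subsection{Proof of theorem \ref{thmperiod}}
For $s\in S_f$, a marking of the minimal resolution of $X$ gives an embedding $M\hookrightarrow\Lambda$ and a period $\omega$. A root orthogonal to $\omega$ is effective up to sign, and $\calK$ is nef, so such a root is not critical. Hence the embedding is good and $\omega\notin\calH$.

Conversely, suppose that the embedding is good and $\omega\notin\calH$. Then no critical root is orthogonal to $\omega$. Take a marked $K3$ surface with period $\omega$ on which a given interior point $x$ of $\calK$ is nef. Every irreducible curve is then non-negative on $\calK$. Each $\alpha$ is effective, since $\alpha.x>0$, and by lemma \ref{lemmacone} it is the class of an irreducible curve. Contracting the curves orthogonal to $h$ gives a point of $S_f$. The roots of the Picard lattice orthogonal to $x$ are orthogonal to $M$. So by the Torelli theorem this point depends only on the $\Gamma$-orbit of $\omega$.

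The resulting bijection is holomorphic from $\calD^\bullet\setminus\calH$ to $S_f$, because the curves $\alpha$, and with them the algebra $R$, deform along with the period. Its inverse is holomorphic on the normalization of $S_f$ by simultaneous resolution, and it is algebraic by \cite{Bo}. Finally, $X\setminus D$ is smooth for general $\omega$. \qed

\section{The deformation space via automorphic forms}\label{sectforms}

Let $\hS$ be the normalization of a smoothing component of $S$, and let $\calD$, $\Gamma$, $\calV$ be the corresponding data. We assume $d\ge1$, since for $d=0$ the domain is a point. By theorem \ref{thmperiod}, the rational functions of degree $k$ on $\hS$ are the meromorphic automorphic forms of weight $k$. For even $k>d+2$ put
$$P_k(\omega)=\sum_{v\in\calV}(v.\omega)^{-k}.$$

\begin{theorem}\label{thmmain}
The ring $\calO(\hS)$ is the integral closure, in the function field of $\hS$, of the algebra generated by $\calO(B)$, the holomorphic automorphic forms, and the series $P_k$.
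\end{theorem}

We prove this by comparing two numbers attached to a one-parameter family. The number $m(\gamma)$ measures how fast the periods approach $\calH$, and $a(\gamma)$ measures how far the total space is from being canonical. We will see that they are equal away from the zero section.

\subsection{Poincar\'e series along arcs}\label{sectarcs}
An \emph{arc} $\gamma$ is a germ $\Delta$ of a smooth algebraic curve, with parameter $q=e^{2\pi i\tau}$, together with a map from $\Delta^*$ to $\calF^\circ=(\calD\setminus\calH)/\Gamma$. All quantities below scale with the degree of a base change. So we may assume that $\gamma$ lifts to any given finite index subgroup of $\Gamma$, and that its monodromy $\exp N$ is unipotent. We recall the following from Schmid \cite{Sc}.
\begin{itemize}
\item[(1)] The lift of $\gamma$ to $\calD$ is spanned by $\omega'(\tau)=\exp(\tau N)\psi(q)$, where $\psi$ is holomorphic and $\psi(0)\neq0$. If $N=0$, then $\psi(0)\in\calD^\bullet$.
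\item[(2)] If $N\ne0$, then $N^3=0$ and $J=\ker N\cap\operatorname{im}N$ is isotropic. The quotient $\ker N/J$ is negative definite, and $v\mapsto v.\psi(0)$ is injective on $J_\bR$.
\item[(3)] For $0\le\operatorname{Re}\tau\le1$, the ratio of the Hodge norm to a fixed norm $|\cdot|$, and the number $\omega'.\bar\omega'$, are bounded above and below by powers of $\operatorname{Im}\tau$.
\end{itemize}
For a meromorphic form $f$, put $\ord_\gamma f=\ord_q f(\omega')$. The line spanned by $\omega'$ is the pullback of the ample bundle $\lambda$ from the Baily--Borel compactification \cite{BB,Mu}. Hence the minimum of $\ord_\gamma f$ over the holomorphic forms of a fixed, sufficiently divisible weight is $0$, for every $\gamma$.

By (1) and (2), the vectors $v\in T$ with $Nv=0$ and $v.\psi(0)=0$ form a negative definite lattice. Let $\calV(\gamma)$ be the finite set of vectors of $\calV$ in this lattice. For $v\in\calV(\gamma)$ put $o_v=\ord_q(v.\psi)>0$. We define $m(\gamma)=\max o_v$, with $m(\gamma)=0$ if $\calV(\gamma)$ is empty.

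\begin{lemma}\label{lemmaseries}
Let $\calV'\subset\calV$ be invariant under a finite index subgroup $\Gamma'\subset\Gamma$, and let $k>d+2$. Then $P_{\calV',k}=\sum_{v\in\calV'}(v.\omega)^{-k}$ is a meromorphic form for $\Gamma'$. For every arc with monodromy in $\Gamma'$, the function
$$G(q)=P_{\calV',k}(\omega')-\sum_{v\in\calV'\cap\calV(\gamma)}(v.\psi(q))^{-k}$$
is holomorphic at $q=0$.
\end{lemma}
\begin{proof}
The square of the Hodge norm of $v$ is $4|v.\omega|^2/(\omega.\bar\omega)-v^2$, and $v^2$ is bounded on $\calV$. So the series converges locally uniformly on $\calD^\bullet$, once finitely many terms are omitted. This settles the case $N=0$.

Let $N\ne0$. By Cauchy's estimates it suffices to bound $|G|$ by a power of $y$ on some segment $\operatorname{Im}\tau=y$, $0\le\operatorname{Re}\tau\le1$, with $y\in[y_0,y_0+1]$, for every large $y_0$. By (3) there is a constant $c$ such that $|v.\omega'|\ge y_0^{-c}|v|$ whenever $|v|\ge y_0^c$. These terms contribute at most a power of $y_0$.

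The number of remaining $v\notin\calV(\gamma)$ is at most a power of $y_0$. For each of them
$$v.\omega'=v.\exp(\tau N)\psi(0)+O(e^{-y_0}),$$
and the first term is a polynomial in $\tau$ of degree at most $2$. We claim that its leading coefficient is bounded away from $0$, uniformly in $v$. If $Nv\ne0$, this coefficient is $\pm N^jv.\psi(0)/j!$, where $N^jv$ is a nonzero vector in a fixed lattice in $J$. If $Nv=0$, it is $v.\psi(0)\neq0$, and $v$ lies in one of finitely many cosets of $J\cap T$. In both cases the claim follows from (2). Now choose $y$ whose distance from the imaginary parts of the roots of all these polynomials is at least a negative power of $y_0$. The bound follows.

Finally, apply this to the discs transversal to the boundary of a smooth compactification of $(\calD\setminus\calH)/\Gamma'$. On each disc the Laurent series of $P_{\calV',k}$ has finitely many polar terms. By Baire's theorem their number is locally bounded. So $P_{\calV',k}$ extends meromorphically, and it is therefore rational.
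\end{proof}

The power sums of finitely many nonzero numbers cannot vanish for all large exponents. Hence
\begin{equation}\label{eqpk}
\ord_\gamma P_k\ge-k\,m(\gamma),\quad\text{with equality for some $k$ if $m(\gamma)>0$.}
\end{equation}

\subsection{The critical periods do not vanish}
An \emph{arc in $\hS$} is a germ $\Delta\to\hS$ of an algebraic curve such that $X\setminus D$ is smooth over $\Delta^*$. It defines an arc $\gamma$ in the previous sense. Let $f:\calX\to\Delta$ be the family of the surfaces $X'$, with central fiber $X_0$ and relative $2$-form $\omega$. Let $\pi:\calY\to\calX$ be a projective resolution that is an isomorphism away from the finite set $\Sing X_0$, and put $g=f\pi$.

By Koll\'ar \cite{Ko}, the sheaves $R^ig_*\omega_{\calY/\Delta}$ are locally free, and $g_*\omega_{\calY/\Delta}$ is the canonical extension of the Hodge line. By duality $R^2g_*\calO_\calY$ is locally free as well. Since $\pi_*\omega_\calY\subset\omega_\calX$, we have, up to a unit,
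$$\omega'=q^{a(\gamma)}\omega\quad\text{with }a(\gamma)\ge0.$$
A form $F$ of weight $k$, viewed as a function on $\hS$, therefore has order $k\,a(\gamma)+\ord_\gamma F$ along the arc.

\begin{proposition}\label{propupper}
For every arc in $\hS$ we have $m(\gamma)\le a(\gamma)$.
\end{proposition}
\begin{proof}
Otherwise there is a monodromy invariant critical root $\delta$ such that $\delta.\omega$ vanishes at $q=0$. We construct from $\delta$ a sheaf on $X_0$ to which Riemann--Roch can be applied.

\emph{Step 1.} Let $Y_0$ be the scheme-theoretic central fiber of $\calY$. Since a $K3$ surface has $H^1=0$, the root $\delta$ is a class in $H^2(\calY\setminus Y_0,\bZ)$. The obstruction to extending it to $\calY$ lies in $H_3(Y_0,\bZ)$, and it is torsion by the local invariant cycle theorem. But $H_3(Y_0,\bZ)$ is torsion free, because $H^4(Y_0,\bZ)$ is free. So $\delta$ extends to the Chern class of a $C^\infty$ line bundle $\calN$ on $\calY$.

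\emph{Step 2.} The line bundle $R^2f_*\calO_\calX$ is dual to $\calO_\Delta\cdot\omega$. Over $\Delta^*$ the $(0,2)$-part of $\delta$ is its section given by the function $\delta.\omega$. As $R^2g_*\calO_\calY$ is torsion free, the image of $c_1(\calN)$ in $H^2(\calY,\calO_\calY)$ is therefore $q\,\pi^*b$ for some $b\in H^2(\calX,\calO_\calX)$.

Choose a Stein cover of $\calX$ in which each point of $\Sing X_0$ lies in only one member. A partition of unity then represents $b$ by a $(0,2)$-form $\eta$ that vanishes on a neighborhood $W$ of $\Sing X_0$. There is a connection on $\calN$ whose curvature has $(0,2)$-part $-2\pi i\,q\,\pi^*\eta$. It makes $\calN$ holomorphic on $\pi^{-1}(W)$. It also makes the restriction of $\calN$ to $X_0\setminus\Sing X_0$ holomorphic. These structures glue to a line bundle $\calN_0$ on $Y_0$.

The scheme $Y_0$ is a Cartier divisor in $\calY$, homologous to the general fiber. Riemann--Roch for local complete intersections \cite[\S18.3]{Fu} gives
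$$\chi(Y_0,\calN_0)=2+\tfrac12\delta^2=1.$$

\emph{Step 3.} On $W$, let $\calG$ be the reflexive hull of $\pi_*\calN$. Glue $\calG/q\calG$ to $\calN_0|_{X_0\setminus\Sing X_0}$. The result is a torsion free sheaf $\calG_0$ of rank one on $X_0$. The sheaves $\calG/\pi_*\calN$, $R^1\pi_*\calN$ and $R^2\pi_*\calN$ have finite length. On each of them the kernel and the cokernel of $q$ have the same length. The direct image of the sequence $0\to\calN\xrightarrow{q}\calN\to\calN_0\to0$ over $W$ now shows that $\chi(X_0,\calG_0)=\chi(Y_0,\calN_0)=1$.

By Serre duality, $H^0(\calG_0)\ne0$ or $\operatorname{Hom}(\calG_0,\calO_{X_0})\neq0$. So there is an effective Weil divisor on $X_0$ whose intersection numbers with the components of $\Sigma$ are those of $\delta$ or those of $-\delta$. Since $\calK$ is nef on $X_0$, the root $\delta$ is not critical. This is a contradiction.
\end{proof}

\subsection{The fibers that are not log canonical}
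Let $s\in S$ be a point for which $X$ is not log canonical, and let $Y$ be the minimal resolution of $X$. Then $K_Y=-Z$, where $Z$ is a nonzero effective divisor disjoint from $\Sigma$, and the pair $(Y,Z)$ is not log canonical. The Albanese map of $Y$ contracts $\Sigma$, which supports a big divisor, so it is constant. Hence $Y$ is rational.

\begin{proposition}\label{propsurface}
We have $H^1(Z_{\rm red},\bZ)=0$. If $s$ is not on the zero section, then $\Pic(Y)$ contains a critical root that is orthogonal to all components of $Z$.
\end{proposition}
\begin{proof}
\emph{Step 1: an elliptic fibration.} We choose an affine subdiagram of $\Sigma$. For $n\ge4$ we take $\widetilde D_4$. For $n=3$ and $p_1\le p_2\le p_3$, we take $\widetilde E_6$ if $p_1\ge3$, we take $\widetilde E_7$ if $p_1=2$ and $p_2\ge4$, and otherwise we take $\widetilde E_8$. Let $F\in\calK$ be the primitive divisor of square zero on this subdiagram. The other components $C$ of $\Sigma$ have $C.F\le1$, except for the first curves of the remaining chains when $n\ge5$. These have $C.F=2$.

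Riemann--Roch on $X'$ gives $h^0(F)\ge2$, and every nonzero proper subdivisor of $F$ has negative square. So $F$ is a fiber of a genus one fibration on $Y$. Let $\mu:Y\to Y_1$ be the relatively minimal model, and put $Z_1=\mu_*Z$. The pair $(Y_1,Z_1)$ is crepant to $(Y,Z)$, so it is not log canonical. By the canonical bundle formula, $Z_1$ is either a fiber or the reduction of a multiple fiber. Curves of type $I_b$ are log canonical. Hence $Z_1$ is an additive fiber and there is no multiple fiber, so $Y_1$ has a section.

Since $Z$ is effective, $\mu$ only blows up points over $Z_1$. The curve $Z$ lies in the total transform of $Z_1$, which gives the first claim. From now on we assume that there is no root as in the statement, and we show that $s$ lies on the zero section.

\emph{Step 2: there are only two singular fibers.} The Euler numbers satisfy $e(F)\ge6$ and $e(F)+e(Z_1)\le12$. So $Z_1$ has type $II$, $III$, $IV$ or $I_0^*$. The orthogonal complement $Q\subset\Pic(Y_1)$ of its components is accordingly the affine root lattice $\widetilde E_8$, $\widetilde E_7$, $\widetilde E_6$ or $\widetilde D_4$. It has rank $11-e(Z_1)$. By assumption no root of $Q$ is critical.

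Take an interior point $x$ of $\calK$. Since $x.F>0$, there is a system of positive roots of $Q$ on which $x$ is non-negative. The positive roots are then non-negative on all of $\calK$. The $e(F)-1$ components of $F$ are positive roots, and by lemma \ref{lemmacone} they are simple roots. A proper subdiagram of a connected affine diagram has finite type, so they are all the simple roots. Hence $e(F)+e(Z_1)=12$.

Place $F$ at $u=0$ and $Z_1$ at $u=\infty$. The orders of vanishing of the Weierstrass coefficients (see \cite{Mi}) show that $Y_1$ is one of the surfaces
$$y^2=x^3+u^5,\quad y^2=x^3+u^3x,\quad y^2=x^3+u^4,\quad y^2=x^3+au^2x+bu^3.$$
Each of them has a $\bC^*$-action that rescales $u$. This action preserves the components of $F$ and of $Z_1$. It also preserves every section, since sections are $(-1)$-curves.

\emph{Step 3: the bisections are invariant.} Let $C$ be a component of $\Sigma$ with $C.F=2$, and put $C'=\mu(C)$. In this case $Y_1$ is the minimal resolution of $(E\times\bP^1)/\pm1$ for an elliptic curve $E$. We write
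$$F=2C_0+C_1+\dots+C_4,\qquad Z_1=2E_0+E_1+\dots+E_4.$$
The projection to $E/\pm1$ is a ruling with invariant fibers. Let $r$ be its fiber class. Its singular fibers are $C_i+2s_i+E_i$ for $1\le i\le4$, where $s_i^2=-1$, and $C_0$ and $E_0$ are sections of it.

We have $C'.C_0=1$ and $C'.C_i=0$. Hence the four numbers $C'.E_i$, $i\ge1$, all have the parity of $C'.r$. Since $C'.Z_1=2$, there are two cases. In both we use that the components of $F$ and $Z_1$ span $F^\perp$ over $\bQ$.

If $C'.E_0=1$, then $C'=r+lF$ for some $l\in\bQ$, so $C'^2=4l$. The curve $C'$ is smooth and rational with $K_{Y_1}.C'=-2$, so $l=0$. Thus $C'$ is a fiber of the ruling, and it is invariant.

Otherwise we may assume that $C'.E_1=2$. Then $C'=2s_1+C_1+lF$, where $l=C'.s_1+1\in\bZ$, and $C'^2=4l-2$. Since $K_Y.C=0$, the multiplicities of $C'$ at the points blown up by $\mu$ add up to $2$. Since $C^2=-2$, it follows that $C'^2\in\{0,2\}$. So $l=1$, and $\mu$ blows up a double point of $C'$ on $E_1\setminus E_0$. Let $e$ be the total transform on $Y$ of the corresponding exceptional curve. The root $\delta=\mu^*s_1-e$ is orthogonal to all components of $Z$. But $F$ and $F-C_1+C$ lie in $\calK$, and
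$$\delta.F=1,\qquad\delta.(F-C_1+C)=-2.$$
So $\delta$ is critical, and this case does not occur.

\emph{Step 4: the action passes to $X$.} Let $Y\to Y_2\to Y_1$ be a maximal intermediate smooth surface to which the action lifts, and let $Z_2$ be the image of $Z$ on it. The divisor $Z_2$ is invariant. The points of $Y_2$ that are blown up in $Y$ lie on $Z_2$, and by maximality they are not fixed. We claim that every component $C$ of $\Sigma$ maps to an invariant curve $C_{(2)}\subset Y_2$ disjoint from $Z_2$. This is clear for the components of $F$, and we proceed outwards along $\Sigma$.

The curve $C$ is not contracted, because it meets a curve along which $Y\to Y_2$ is an isomorphism. If $C.F=0$, then $C_{(2)}$ is a component of a singular fiber. If $C.F=1$, it is a section. If $C.F=2$, Step 3 applies. In all cases $C_{(2)}$ is invariant. Hence $C_{(2)}\cap Z_2$ consists of fixed points, and these are not blown up. Since $C\cap Z=\emptyset$, there are no such points. This proves the claim.

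It follows that $R=\bigoplus H^0(Y_2,\lfloor kh\rfloor)$. So $\bC^*$ acts nontrivially on $(X,D)$, fixing the marked points. By lemma \ref{lemmarep} it cannot preserve $\omega$. Thus it rescales $\omega$, which means that $s$ is a fixed point of $\bC^*$ on $S$.
\end{proof}

\begin{corollary}\label{corequal}
If the center of an arc in $\hS$ does not lie over the zero section, then $m(\gamma)=a(\gamma)$.
\end{corollary}
\begin{proof}
By proposition \ref{propupper} we may assume that $a(\gamma)>0$. If $X_0$ were log canonical, then $(\calX,X_0)$ would be log canonical by inversion of adjunction \cite{Ka}. Then $\calX$ would be canonical and $a(\gamma)=0$. So proposition \ref{propsurface} applies, and it gives a critical root $\delta\in\Pic(Y)$.

The group $H_2(Y\setminus Z,\bZ)$ is the orthogonal complement of the components of $Z$, because $H^1(Z_{\rm red},\bZ)=0$. After a base change we resolve the rational double points of $X_0$ simultaneously. Then compact cycles in $Y\setminus Z$ move to the nearby fibers. This turns $\delta$ into a monodromy invariant critical root of $\Lambda$ whose period $\delta.\omega$ is bounded.

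By the Hodge index theorem on $Y$, either $\delta_T^2<0$ or $\delta_T=0$. The second case is excluded because the embedding is good. So $\delta_T$ is proportional to some $v\in\calV$ with $Nv=0$ and $\ord_q(v.\omega')\ge a(\gamma)>0$. Hence $m(\gamma)\ge a(\gamma)$.
\end{proof}

\subsection{Proof of theorem \ref{thmmain}}
Let $F$ be a holomorphic form of weight $k$ or the series $P_k$. Along an arc in $\hS$ it has order at least $k(a(\gamma)-m(\gamma))$, by \eqref{eqpk}. This is non-negative by proposition \ref{propupper}. Since $\hS$ is normal, $F$ is regular.

Let $s\in\hS$ be a point not over the zero section, and choose an arc centered at $s$. Then $a(\gamma)=m(\gamma)$ by corollary \ref{corequal}. If this number is $0$, some holomorphic form of positive weight is nonzero at $s$. Otherwise some $P_k$ is nonzero at $s$, by \eqref{eqpk}.

So finitely many of our forms of positive weight have no common zero outside the fixed locus of $\bC^*$. Also $\calO(\hS)_0$ is finite over $\calO(B)$. Hence $\calO(\hS)$ is finite over the algebra generated by these forms and $\calO(B)$. As it is integrally closed, the theorem follows. \qed

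\begin{remark}
Since $\hS$ is normal and affine, $\calO(\hS)$ contains \emph{all} the meromorphic forms with poles only along $\calH$ (and the cusps) if and only if the complement of $(\calD^\bullet\setminus\calH)/\Gamma$ in $\hS$ has codimension at least $2$. A condition of this kind is the usual hypothesis for comparison theorems, as in \cite[Cor.~7.5]{Lo03}. Theorem \ref{thmmain} does not need it.
\end{remark}

\section{Variation of the polarization}\label{sectwalls}

We now connect the Baily--Borel compactification $\calF^*$ of $\calF=\calD/\Gamma$ to $\Proj\calO(\hS)$. The latter is the normalized smoothing component modulo $\bC^*$, and it is projective over $B$.

The units of $\calO(B)$ are the products of cross-ratios, up to constants, and they generate $\calO(B)$. Their pullbacks to $\calF^\circ$, modulo constants, form a lattice. Let $\calU$ be the $\bQ$-vector space spanned by this lattice. For rational $\beta\ge0$, let $\calU_\beta$ be the set of $u\in\calU$ whose order is at least $-\beta$ along each hyperplane of $\calH$ and along each boundary divisor of $\calF^*$. (Boundary divisors occur only for $d\le2$.) A nonconstant function on $\calF^*$ has a pole. So $\calU_1$ is a bounded polytope with the origin in its interior, and $\calU_\beta=\beta\,\calU_1$.

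\begin{definition}\label{defmodel}
For an arc $\gamma$, put
$$\varphi_\beta(\gamma)=\max\Bigl(\sum_{v\in\calV(\gamma)/\pm1}c_vo_v-\ord_\gamma u\Bigr),$$
where the maximum is taken over all $u\in\calU_\beta$ and all $c_v$ with
$$0\le c_v\le\beta+\ord_{v^\perp}u,\qquad\sum c_v\le1.$$
Let $A_k(\beta)$ be the space of meromorphic forms $f$ of weight $k$ with $\ord_\gamma f\ge-k\varphi_\beta(\gamma)$ for all $\gamma$. Put $A(\beta)=\bigoplus_{k\ge0}A_k(\beta)$ and $\calF(\beta)=\Proj A(\beta)$. For $z\in\calD$, put
$$\sigma(z)=\min_{u\in\calU_1}\mult_z(\calH+\Div u).$$
\end{definition}

For $n=3$ we have $\calU=0$, and $\sigma(z)$ is the number of hyperplanes through $z$. Walls at $\beta=1/\sigma$ are then what the first order analysis of \cite{LO19} predicts. For $n\ge4$ the cross-ratios can lower $\sigma$, and the walls move accordingly.

\begin{theorem}\label{thmwalls}
The algebra $A(\beta)$ is finitely generated, and $\calF(\beta)$ is a normal projective variety birational to $\calF$, with $\calF(0)=\calF^*$. There are rational numbers $0=\beta_0<\dots<\beta_l$ with the following properties.
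\begin{itemize}
\item[i)] $\calF(\beta)$ is constant on each interval $(\beta_j,\beta_{j+1})$ and on $(\beta_l,\infty)$. There are birational morphisms $\calF(\beta_j\pm\epsilon)\to\calF(\beta_j)$.
\item[ii)] For $\beta>\beta_l$, the open subset of $\calF(\beta)$ on which the map to $B$ is regular is isomorphic to $\Proj\calO(\hS)$.
\item[iii)] The forms in $A_k(\beta)$ are sections of $k(\lambda+\beta\calH)$ on $\calD$. For sufficiently divisible $k$, their common zero locus is $\{z\mid\beta\sigma(z)>1\}$. The subset $\{\beta\sigma<1\}$ of $\calF$ embeds as an open subset of $\calF(\beta)$.
\end{itemize}
\end{theorem}

\subsection{Finite generation}\label{sectfg}
Let $\Gamma'\subset\Gamma$ be the principal congruence subgroup of a level $\ell\ge3$ with $\ell^2>4\max_{v\in\calV}|v^2|$. Two vectors of $\calV$ that are congruent modulo $\ell$ and lie in a negative definite sublattice are equal. Write the $\Gamma'$-orbits in $\calV$ as $\pm\calV_1,\dots,\pm\calV_r$, and let $\calH_i$ be the union of the hyperplanes of $\calV_i$.

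For an arc lifted to $\calD/\Gamma'$, each $\calV_i$ contains at most one $v\in\calV(\gamma)$. Put $m_i(\gamma)=o_v$ if there is one, and $m_i(\gamma)=0$ otherwise. Then $\varphi_\beta(\gamma)$ is the maximum of $\sum c_im_i(\gamma)-\ord_\gamma u$ on the rational polytope
$$\Pi_\beta=\Bigl\{(c,u)\in\bQ_{\ge0}^r\times\calU_\beta\Bigm|\sum c_i\le1,\ \sum c_i\calH_i\le\beta\calH+\Div u\Bigr\}.$$

Fix a sufficiently divisible $k$. For each vertex $(c,u)$ of $\Pi_\beta$, consider the products
\begin{equation}\label{eqproducts}
u^k\,g_0\,g_1\cdots g_r.
\end{equation}
Here $g_0$ is a holomorphic form for $\Gamma'$ of weight $k(1-\sum c_i)$. For $i\ge1$, the factor $g_i$ is either a holomorphic form of weight $kc_i$ or, if $c_i>0$, the series $P_{\calV_i,kc_i}$. By lemma \ref{lemmaseries}, the least order of $g_i$ along $\gamma$ is $-kc_im_i(\gamma)$. So the products \eqref{eqproducts} span a finite dimensional space of forms of weight $k$, whose least order along every arc is exactly $-k\varphi_\beta(\gamma)$.

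On a suitable smooth projective model of $\calD/\Gamma'$, this space generates a line bundle. Arcs detect all divisors of that model. So the sections of the $j$-th power of this bundle are the forms for $\Gamma'$ of weight $jk$ that satisfy the inequalities of definition \ref{defmodel}. The section ring of a globally generated line bundle is finitely generated. Taking its integral closure in the ring of meromorphic forms of all weights, and then the invariants of $\Gamma/\Gamma'$, we see that $A(\beta)$ is finitely generated.

The algebra $A(\beta)$ is defined by valuations, so it contains every meromorphic form that is integral over it. It also contains $A(0)$, which is the algebra of holomorphic forms. Hence $\calF(\beta)$ is normal and birational to $\calF$. Finally, the polytopes $\Pi_\beta$ are the slices of a single convex polyhedron $\Pi$, whose recession cone has slices $\{0\}\times\calU_\beta$. This gives
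\begin{equation}\label{eqmult}
A_k(\beta)\,A_{k'}(\beta')\subset A_{k+k'}\Bigl(\frac{k\beta+k'\beta'}{k+k'}\Bigr),\qquad u\,A_k(\beta)\subset A_k\Bigl(\beta+\frac jk\Bigr)
\end{equation}
for every unit $u\in\calU_j$.

\subsection{Proof of theorem \ref{thmwalls}}
Let the $\beta_j$ be the $\beta$-coordinates of the vertices of $\Pi$. Between two consecutive values, $\Pi_\beta$ is the corresponding Minkowski combination of $\Pi_{\beta_j}$ and $\Pi_{\beta_{j+1}}$. For $\beta\ge\beta_l$ we have $\Pi_\beta=\Pi_{\beta_l}+(\beta-\beta_l)(\{0\}\times\calU_1)$. So $\varphi_\beta$ is affine in $\beta$ on each of these intervals.

Let $V$ be the projective toric variety of the polytope $\calU_1$. Take a normal projective model $\widetilde\calF$ of $\calF$ that maps to $V$ and to all the $\calF(\beta_j)$. Let $L_\infty$ and $L_{\beta_j}$ be the pullbacks of their polarizations. By the previous paragraph, $\calF(\beta)$ is the ample model of a semiample $\bQ$-divisor $L_\beta$ on $\widetilde\calF$. This divisor is a positive combination of $L_{\beta_j}$ and $L_{\beta_{j+1}}$ if $\beta_j<\beta<\beta_{j+1}$, and of $L_{\beta_l}$ and $L_\infty$ if $\beta>\beta_l$. So $\calF(\beta)$ is the normalized image of $\widetilde\calF$ in $\calF(\beta_j)\times\calF(\beta_{j+1})$, respectively in $\calF(\beta_l)\times V$. This proves i).

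For ii) we may assume that $\beta\ge1$. The map from $\calF(\beta)$ to $B$ is regular exactly where all the units are regular. This locus is the preimage of the open torus of $V$, so it is proper over $B$. Along an arc that has a limit in $B$, the units have order zero. Hence $\varphi_\beta(\gamma)=m(\gamma)$.

After a base change, a general such arc lifts to an arc in $\hS$ whose center is not over the zero section. By corollary \ref{corequal}, the least order $\ord_\gamma$ of an element of $\calO(\hS)_k$ is $-k\,a(\gamma)=-k\,m(\gamma)$, for sufficiently divisible $k$. Thus $L_\beta$ and the polarization of $\Proj\calO(\hS)$ have the same pullback to a common resolution over $B$. Both varieties are normal and both polarizations are ample over $B$, so the varieties are isomorphic.

For iii), consider an arc centered at $z\in\calD$. The local equation of $\calH$ has order $\sum o_v$, where the sum is over the hyperplanes through $z$. For $u\in\calU_\beta$ put $b_v=\beta+\ord_{v^\perp}u$. Then
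$$\sum c_vo_v-\ord_\gamma u=\beta\sum o_v-\sum(b_v-c_v)o_v.$$
So $\varphi_\beta(\gamma)\le\beta\sum o_v$. Equality holds if and only if $\sum b_v\le1$ for some $u$, that is, if and only if $\beta\sigma(z)\le1$. This gives the first two statements.

If $\beta\sigma(z)<1$, choose $\beta'>\beta$ with $\beta'\sigma(z)\le1$, and a form in $A(\beta')$ that is a nonvanishing section at $z$. By \eqref{eqmult}, its products with the holomorphic forms of a suitable weight lie in $A(\beta)$. So $\calF\dashrightarrow\calF(\beta)$ is regular at $z$, and its inverse is regular at the image of $z$. \qed

\section{Applications to the deformations of $N_{16}$}\label{sectn16}

Let $n=5$ and $p_1=\dots=p_5=2$. Then $A_b$ is the hypersurface $z^2=f_5(x,y)$ with weights $(2,2,5)$, and $S$ is a vector bundle over $B$. Completing the square puts $R$ in the form $z^2=c(x,y,w^2)$. So $X$ is the double plane branched along a quintic $C$ and a transversal line $L$.

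We use the notation of \cite{La}. The lattice $M$ has basis $l',e_1,\dots,e_5$ and is primitive in $\Lambda$. We have $\Gamma=O^*(T)$ and $O_-(T)/\Gamma=\Sigma_5$. Comparing theorem \ref{thmperiod} with \cite[Thm.~5.6]{La} shows that $\calH$ is Laza's arrangement $\calH_\infty$. It is defined by the roots outside $M$ that are orthogonal to $2l'+\sum e_i$ but not to $M$. The space $\calM(t)$ is the quotient by $\mathrm{SL}(3)$ of the space of pairs $(C,L)$, for the linearization of bidegree proportional to $(1,t)$.

\begin{theorem}\label{thmn16}
Let $\beta\ge0$ be rational, and put $t=\frac{1+20\beta}{1+8\beta}$.
\begin{itemize}
\item[i)] $A_k(\beta)$ consists of all forms of weight $k$ with poles of order at most $k\beta$ along $\calH$.
\item[ii)] The period map extends to an isomorphism $\calM(t)\cong\calF(\beta)/\Sigma_5$.
\item[iii)] Suppose that $C+L$ has only simple singularities, and let $z\in\calD$ be its period. Then $(C,L)$ is semistable for a slope $t'\ge1$ if and only if
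$$t'\le\frac{\sigma(z)+20}{\sigma(z)+8}.$$
\end{itemize}
\end{theorem}

In particular, the wall crossings of theorem \ref{thmwalls} are the flips of \cite{La}. The proof uses the following results of that paper.
\begin{itemize}
\item[(L1)] The period map identifies the moduli space of the pairs for which $C+L$ has only simple singularities with $\calD/O_-(T)$ (Thm.~4.1).
\item[(L2)] The slopes for which a pair is semistable form a closed interval. It contains $\frac52$ if and only if $C\cap L$ is a semistable binary quintic (Thm.~2.4). Its endpoints in $(1,\frac52)$ are among the seven walls of table \ref{tablewalls} (Lemma~3.1).
\item[(L3)] For each such wall $t$, all pairs whose interval has $t$ as an endpoint map to a single point of $\calM(t)$ (Prop.~3.21). Among them are the general pairs for which $C+L$ has, at a point of $L$, the singularity listed in table \ref{tablewalls} (Lemma~3.15, Thm.~5.13).
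\end{itemize}

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Wall $t$&$\frac{10}7$&$\frac85$&$\frac53$&$\frac74$&$\frac{13}7$&$2$&$\frac{11}5$\\
\hline\hline
Singularity of $C+L$&$D_{10}$&$D_8$&$A_9$&$E_7$&$A_7$&$D_6$&$A_5$\\
\hline
Multiplicity $j$ of $C\cap L$&5&4&5&3&4&3&3\\
\hline
Hyperplanes $\nu$&20&12&10&12&6&6&3\\
\hline
$1/\beta$&20&12&10&8&6&4&2\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The walls for $N_{16}$}\label{tablewalls}
\end{center}
\end{table}

\subsection{Invariants as automorphic forms}\label{sectinv}
Let $c$ and $l$ be the equations of $C$ and $L$. The $2$-form on the double plane scales as $(cl)^{-1/2}$. The pairs excluded in (L1) have codimension at least $2$. So for sufficiently divisible $k$, the holomorphic forms of weight $k$ for $O_-(T)$ are the invariants of bidegree $(\frac k2,\frac k2)$.

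The discriminant $\Disc$ of $C\cap L$ is a reduced invariant of bidegree $(8,20)$ (\cite[Lemma~2.16]{La}), and its zero locus corresponds to $\calH$. The map $\calD\to\calD/O_-(T)$ has ramification index at most $2$ along any divisor, and a general pair on $\Disc=0$ has no automorphisms. So $\Disc$ vanishes to order at most $2$ along each hyperplane. On the other hand, the five points are ordered over $\calD\setminus\calH$. Near a general point of a hyperplane we can therefore write $\Disc=\prod_{i<i'}[ii']^2$, where the brackets $[ii']$ are holomorphic. Hence along each hyperplane exactly one bracket vanishes, and it vanishes to first order.

It follows that, for sufficiently divisible $k$, multiplication by $\Disc^{k\beta/2}$ identifies the forms for $O_-(T)$ of weight $k$ and pole order at most $k\beta$ with the invariants of bidegree
$$\bigl(\tfrac k2+4k\beta,\ \tfrac k2+10k\beta\bigr).$$
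The slope of this bidegree is $t$. Let $R(t)$ be the ring of these invariants, so that $\calM(t)=\Proj R(t)$. By theorem \ref{thmwalls}~iii), we have $A(\beta)^{\Sigma_5}\subset R(t)$ in sufficiently divisible degrees.

\subsection{The function $\sigma$ at the walls}

\begin{lemma}\label{lemmasigma}
Let $z$ be the period of a general pair with one of the singularities of table \ref{tablewalls}. Then $\beta\sigma(z)\le1$ for the corresponding value of $\beta$.
\end{lemma}
\begin{proof}
Let $Q\subset\Lambda$ be the root lattice of the singularity. It contains $j$ of the orthogonal roots $e_i$, say $e_1,\dots,e_j$. The hyperplanes through $z$ come from the roots of $Q$ that are neither in $M$ nor orthogonal to $M$. Their normal vectors are the projections of these roots to $\langle e_1,\dots,e_j\rangle^\perp$. Since $Q$ is orthogonal to $2l'+\sum e_i$, the vector $e_1+\dots+e_j$ pairs evenly with $Q$. We show that there are at most $\nu$ hyperplanes, with $\nu$ as in the table.

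For $Q=A_{2j-1}$, the $e_i$ divide the $2j$ standard coordinates into pairs. There is one hyperplane for any two pairs, so $\nu=\binom j2$.

For $Q=D_{2j}$, the parity condition leaves two possibilities. Either the $e_i$ again divide the coordinates into pairs, or $j=4$ and $\frac12(e_1+\dots+e_4)\in Q$. The second is excluded because $M$ is primitive. Let $f_i$ be the root orthogonal to $e_i$ on the same pair of coordinates. The projections are $\frac12(\pm f_i\pm f_{i'})$ with $i\ne i'$, so $\nu=j(j-1)$.

For $Q=E_7$, the roots orthogonal to $e_1$ and $e_2$ form $A_1\oplus D_4$. By parity $e_3$ lies in $A_1$. The projections are vectors of $D_4^*$ with square in $(-2,0)$. There are $24$ such vectors, so $\nu=12$.

For $j=4,5$ we take $u=1$ and obtain $\sigma(z)\le\nu$. For $j=3$, let the colliding points be $1,2,3$, and define $u$ by
$$u^3=\frac{[14][15][24][25][34][35]}{[12][13][23][45]^3}.$$
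Then $u\in\calU_1$. Only $[12]$, $[13]$ and $[23]$ vanish along hyperplanes through $z$. So $\sigma(z)\le\frac23\nu$. In all seven cases the bound equals $1/\beta$.
\end{proof}

\subsection{Proof of theorem \ref{thmn16}}
We claim that $A(\beta)^{\Sigma_5}$ has no base point on $\calM(t)$. Fix a pair $(C,L)$. Call a slope in $[1,\frac52)$ \emph{attained} if some element of positive weight in the corresponding algebra $A(\beta)^{\Sigma_5}$ gives an invariant that is nonzero at $(C,L)$. Call $\frac52$ attained if some invariant of positive degree of the binary quintic $C\cap L$ is nonzero.

An invariant of the binary quintic is a linear combination of bracket monomials. After division by $\Disc^{j/2}$ for the appropriate $j$, it becomes a linear combination of units in $\calU_j$. So by \eqref{eqmult} the attained slopes form an interval. It therefore suffices to show that the endpoints of the stability interval of $(C,L)$, intersected with $[1,\frac52]$, are attained.

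For the endpoint $1$ this follows from \S\ref{sectinv}, because $A(0)$ consists of all the holomorphic forms. For $\frac52$ it follows from (L2). For one of the seven walls, (L3) allows us to replace $(C,L)$ by a pair as in lemma \ref{lemmasigma}. By theorem \ref{thmwalls}~iii), some $f\in A(\beta)$ is then a nonvanishing section at its period. The same is true for one of the elementary symmetric functions of the $\Sigma_5$-conjugates of $f$. This proves the claim.

Consequently $R(t)$ is integral over $A(\beta)^{\Sigma_5}$. Every form for $\Gamma$ with poles of order at most $k\beta$ is integral over $R(t)$. Since $A(\beta)$ contains all meromorphic forms integral over it, we obtain i). Taking $\Sigma_5$-invariants gives ii). Finally, a pair as in iii) is semistable at $t$ exactly when it is not a base point of $R(t)$. By i) and theorem \ref{thmwalls}~iii), this means that $\beta\sigma(z)\le1$, which is the stated inequality for $t'=t$. The case $t'=\frac52$ follows because the stability interval is closed. \qed

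\end{document}
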